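\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\vep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}

\begin{document}

\title[Maximal uniform algebras]{Essential maximal uniform algebras without analytic structure on every perfect compact metrizable space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46J10, 46J15, 46J30, Secondary 30H50, 32E20}
\keywords{uniform algebra, maximal subalgebra, pervasive, essential, Gleason part, analytic disc, Jensen measure}

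\begin{abstract}
We prove that a compact metrizable space $X$ carries an essential maximal uniform algebra if and only if $X$ has no isolated points. On every such space the algebra can be chosen to have only one-point Gleason parts. Thus the conclusion of Wermer's maximality theorem forces no analytic structure in the maximal ideal space. Our algebras, like the disc algebra, are maximal in a stable sense. We show that the maximal ideal space of a stably maximal algebra on $X$ is always strictly larger than $X$. This is a partial answer to a question from the 1965 Tulane problem list.
\end{abstract}

\maketitle

\section{Introduction}

In 1953 John Wermer \cite{W1} proved that no closed algebra lies strictly between the disc algebra and the algebra of all continuous functions on the unit circle. His theorem led to a general theory of maximal subalgebras of $C(X)$, set out by Kenneth Hoffman and Isadore Singer in \cite{HS2}. The theory reduces to the study of \emph{essential} maximal algebras, since every maximal algebra is obtained from an essential one by adjoining points at which no condition is imposed \cite{Bear}. Essential maximal algebras behave much like algebras of analytic functions. They are integral domains, their real-valued members are constant, and a member that vanishes on a nonempty open set vanishes identically \cite{HS2}. Two questions are basic to the subject. On which spaces do such algebras exist? Is their behavior always explained by analytic structure in the maximal ideal space?

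Essential maximal algebras are known on special spaces. These include boundaries of finite Riemann surfaces \cite{W2}, certain compact groups \cite{HS1}, certain plane sets, among them Cantor sets \cite{HS2}, and spaces carrying a minimal flow \cite{Forelli}. See the paper of Pamela Gorkin and Anthony O'Farrell \cite{GO} for a more recent account. Walter Rudin \cite{Rudin} showed that every compact space containing a Cantor set carries a maximal algebra, but the essential set of his algebra lies in the Cantor set. Joel Feinstein and Alexander Izzo \cite{FI} recently constructed an essential logmodular algebra on every compact metrizable space without isolated points. Their algebras are regular on the space, however, and so are contained in no maximal algebra \cite[p.~190]{Hoffman}.

As for the second question, the classical maximal algebras all have analytic discs in their maximal ideal spaces. Algebras with no such discs were found by Gabriel Stolzenberg \cite{Stolzenberg} and Brian Cole \cite{Cole}. Izzo has produced them on very general spaces \cite{I1} and has produced a logmodular one with proper Shilov boundary \cite{I2}. As far as we know, no such algebra has been shown to be maximal.

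Our main theorem settles both questions for metrizable spaces. All spaces are assumed to be nonempty and Hausdorff, and terminology is reviewed in the next section.

\begin{theorem}\label{main}
Let $X$ be a compact metrizable space without isolated points. Then there exists an essential maximal uniform algebra $B$ on $X$ such that the maximal ideal space $\M_B$ is strictly larger than $X$ and every Gleason part for $B$ is a single point. In particular, $\M_B$ contains no analytic discs.
\end{theorem}

The theorem applies, for instance, to the unit interval, the Cantor set, the pseudo-arc, and every compact manifold of positive dimension. It is easy to see that isolated points must be excluded, so we obtain a characterization.

\begin{corollary}\label{characterization}
A compact metrizable space carries an essential maximal uniform algebra if and only if it has no isolated points.
\end{corollary}

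By the results of Hoffman and Singer mentioned above, every compact metrizable space without isolated points therefore carries a nontrivial uniform algebra that is pervasive, antisymmetric, and an integral domain. We have not found even this consequence in the literature.

Theorem~\ref{main} leaves one possible trace of analyticity, namely the presence of points of the maximal ideal space outside $X$. The following is Question~23 in the problem list of the 1965 Tulane conference \cite[p.~348]{Birtel}; see also \cite{I2}.

\begin{question}\label{tulane}
Is there a maximal uniform algebra whose maximal ideal space coincides with its Shilov boundary?
\end{question}

We do not settle this question. We do answer it for the algebras that are maximal in the following stronger sense.

\begin{definition}
A maximal uniform algebra $A$ on $X$ is \emph{stably maximal} if there exist $u_1,\dots,u_m\in C(X)$ and $r>0$ with the following property. For every $g\in C(X)$ and $\vep>0$ there is a polynomial $P$ in $m$ variables with coefficients in $A$ such that $\|P(v_1,\dots,v_m)-g\|<\vep$ whenever $v_i\in C(X)$ and $\|v_i-u_i\|\le r$ for all $i$.
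\end{definition}

The disc algebra is stably maximal, because $v\sum_{k=0}^n(1-zv)^k$ converges to $\ol z$ uniformly for $\|v-\ol z\|\le 1/2$. Paul Cohen's proof of Wermer's theorem \cite{Cohen} rests on the same stability of invertibility. We will see that the algebra constructed for Theorem~\ref{main} is stably maximal as well.

\begin{theorem}\label{stable}
If $A$ is a stably maximal uniform algebra on a compact space $X$, then $\M_A\neq X$.
\end{theorem}

To prove Theorem~\ref{main} we first construct a smaller algebra and then apply Zorn's lemma. This use of Zorn's lemma goes back to Rudin \cite{Rudin} and to Hoffman and Singer \cite{HS2}. The smaller algebra is described by the next result. Condition~(a) will give maximality and (b) will give essentiality. Condition~(c) will ensure that (d) survives the application of Zorn's lemma.

\begin{theorem}\label{construction}
Let $X$ be a compact metrizable space without isolated points. Then there exist a uniform algebra $A$ on $X$ and functions $z_1,z_2\in A$, with a common zero in $\M_A$ but none in $X$, such that
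\begin{enumerate}
\item[(a)] the only closed subalgebra of $C(X)$ that contains $A$ and in which $z_1,z_2$ generate the unit ideal is $C(X)$,
\item[(b)] $A$ is pervasive,
\item[(c)] every point of $\M_A$ has a unique Jensen measure on $X$, and
\item[(d)] every Gleason part for $A$ is a single point.
\end{enumerate}
\end{theorem}

We choose the generators of $A$ a few at a time. At each stage we keep a finite Riemann surface whose boundary is mapped into the joint range of the generators chosen so far. The surface has a great many small boundary circles, each assigned to a point of $X$. This allows functions constructed on the surface to be transferred to $X$, whatever the topology of $X$ may be.

Section~\ref{prelim} contains preliminaries. In Section~\ref{models} we describe the surfaces and the transfer, and in Section~\ref{adjoining} we construct the new generators. Theorems~\ref{construction} and~\ref{main} and Corollary~\ref{characterization} are proved in Section~\ref{proofs}, and Theorem~\ref{stable} is proved in Section~\ref{stable-section}.

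\section{Preliminaries}\label{prelim}

For the general theory of uniform algebras we refer to \cite{Gamelin}. Let $X$ be a compact space, and let $\|\cdot\|$ denote the supremum norm on $X$. A \emph{uniform algebra} on $X$ is a closed subalgebra $A$ of $C(X)$ that contains the constants and separates points. We regard $X$ as a subset of the maximal ideal space $\M_A$, and the members of $A$ as functions on $\M_A$.

The algebra $A$ is \emph{nontrivial} if $A\ne C(X)$. It is \emph{maximal} if it is nontrivial and no closed algebra lies strictly between $A$ and $C(X)$. The \emph{essential set} for $A$ is the smallest closed set $E$ such that $A$ contains every continuous function vanishing on $E$, and $A$ is \emph{essential} if $E=X$. The algebra $A$ is \emph{pervasive} if $A|F$ is dense in $C(F)$ for every proper closed subset $F$ of $X$. A nontrivial pervasive algebra is essential, because every annihilating measure is supported on the essential set. Conversely, every essential maximal algebra is pervasive \cite{HS2}.

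A \emph{Jensen measure} for $y\in\M_A$ is a probability measure $\sigma$ on $X$ such that $\log|a(y)|\le\int\log|a|\,d\sigma$ for all $a\in A$. Every point of $\M_A$ has a Jensen measure, and Jensen measures are representing measures. Two points $y,y'\in\M_A$ lie in different \emph{Gleason parts} if and only if there are $w_n\in A$ with $\|w_n\|\to1$, $w_n(y)\to0$, and $|w_n(y')|\to1$. By the Schwarz lemma, an analytic disc in $\M_A$ lies in a single part.

We will use the following classical facts about Riemann surfaces. For (i) and (ii), which are the theorems of Runge and of Mergelyan and Bishop, see \cite{Bishop} and \cite{FFW}. For (iii), which is due to Behnke and Stein, see \cite[Section~28]{Forster}.

\begin{proposition}\label{classical}
Let $K$ be a proper compact subset of a compact connected Riemann surface $\Sigma$, and suppose that $\Sigma\sm K$ has finitely many components.
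\begin{enumerate}
\item[(i)] If a set $T\subset\Sigma\sm K$ meets every component of $\Sigma\sm K$, then every function holomorphic near $K$ is a uniform limit on $K$ of meromorphic functions on $\Sigma$ with poles only in $T$.
\item[(ii)] Every function continuous on $K$ and holomorphic on its interior is a uniform limit on $K$ of functions holomorphic near $K$.
\item[(iii)] On a noncompact connected Riemann surface there are holomorphic $1$-forms with arbitrarily prescribed periods.
\end{enumerate}
\end{proposition}

A \emph{Peano continuum} is a metrizable continuous image of $[0,1]$. It can be parametrized starting at any one of its points, and a connected finite union of Peano continua is a Peano continuum. If $X$ is compact, metrizable, and without isolated points, then every nonempty open set $U\subset X$ contains a Cantor set. By the Tietze extension theorem there is then a continuous map of $X$ \emph{onto} $[0,1]$ that vanishes off $U$.

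For $a,b\in\C^k$ we write $a\cdot b=\sum a_ib_i$, and $|a|$ is the Euclidean norm. For $\Omega\subset X\times\C^l$ we set $\Omega_x=\{v:(x,v)\in\Omega\}$. A \emph{section} of $\Omega$ is a continuous map $F:X\to\C^l$ with $F(x)\in\Omega_x$ for all $x$. We will use without comment the fact that an open subset of $\C^k\times\C^l$ is connected if its projection to $\C^k$ and all its slices over that projection are connected.

\section{Riemann surface models}\label{models}

In this section and the next, $X$ is a compact metrizable space without isolated points.

\begin{definition}
A \emph{model} of rank $k\ge2$ consists of a continuous map $f:X\to\C^k$, a compact connected Riemann surface $\Sigma$, a nonempty finite family of disjoint smoothly bounded closed discs $D_j\subset\Sigma$, a point $s_0\in\Sigma\sm\bigcup D_j$, and a continuous map $H:\Sigma\to\C^k$, such that
\begin{enumerate}
\item[(1)] $H$ is holomorphic on $\Sigma\sm\bigcup D_j$,
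\item[(2)] $H(\bigcup D_j)=f(X)$, and
\item[(3)] $H_1(s_0)=H_2(s_0)=0$, while $f_1$ and $f_2$ have no common zero on $X$.
\end{enumerate}
We call the discs $D_j$ the \emph{caps} and the point $H(s_0)$ the \emph{center} of the model.
\end{definition}

By (1), (2), and the maximum principle,
\begin{equation}\label{hull}
|P(H(s_0))|\le\|P\circ f\|\quad\text{for every polynomial $P$ on $\C^k$.}
\end{equation}

There is a model of rank $2$. Let $\Sigma$ be the Riemann sphere, with the single cap $D=\{|\zeta|\ge1\}\cup\{\infty\}$, and let $s_0=0$. Set $H(\zeta)=(\zeta,0)$ for $|\zeta|\le1$ and $H(\zeta)=(1/\ol\zeta,\,1-1/|\zeta|)$ on $D$. The set $H(D)$ is a Peano continuum that omits the origin, and we take for $f$ any continuous map of $X$ onto it.

The first lemma replaces the caps by many small ones, each labelled by a point of $X$.

\begin{lemma}\label{refine}
Let a model, a number $\delta>0$, and a finite set $Y\subset X$ be given. Then there exist finitely many disjoint closed discs $\Delta_j\subset\Sigma\sm\{s_0\}$ with real-analytic boundaries, points $x_j\in X$ among which every point of $Y$ occurs, and a continuous map $h:\Sigma\to\C^k$, such that $h$ is holomorphic near $S=\Sigma\sm\bigcup\operatorname{int}\Delta_j$, $h(s_0)=H(s_0)$, and $|h-f(x_j)|<\delta$ on $\Delta_j$ for each $j$.
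\end{lemma}

\begin{proof}
Triangulate the caps finely, and let the $T_j$ be the open triangles. By (2) we can choose $x_j\in X$ such that $|H-f(x_j)|<\delta/2$ on $T_j$. Also by (2), for each $y\in Y$ the inequality $|H-f(y)|<\delta/2$ holds on a nonempty open subset of some cap. This subset contains as many triangles as we wish if the triangulation is fine enough. So we can arrange that every point of $Y$ is one of the $x_j$.

The interior of $K=\Sigma\sm\bigcup T_j$ is the complement of the caps. Proposition~\ref{classical}(ii) gives a holomorphic map $h_0$ on a neighborhood $O$ of $K$ with $|h_0-H|<\delta/2$ on $O$. By approximating more closely and adding a constant we may assume that $h_0(s_0)=H(s_0)$. Let $\chi:\Sigma\to[0,1]$ be continuous, supported in $O$, and equal to $1$ on an open set $O'\supset K$. Set $h=H+\chi(h_0-H)$. Finally, use a conformal map of $T_j$ onto the unit disc to choose a closed disc $\Delta_j\subset T_j$ with real-analytic boundary whose interior contains the compact set $T_j\sm O'$.
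\end{proof}

The second lemma transfers a map on the surface to $X$.

\begin{lemma}\label{realize}
Let $\Omega\subset X\times\C^l$ be an open set that has a section and is such that every $\Omega_x$ is connected. Let $\Delta_j$ be finitely many disjoint closed discs in a surface $\Sigma$, let $x_j\in X$, and let $G:\Sigma\to\C^l$ be continuous. Suppose that $G(\Delta_j)\subset\Omega_{x_j}$ for each $j$, and that every $\Omega_x$ meets some $\Omega_{x_j}$. Then there exist a section $F$ of $\Omega$ and a continuous map $\widetilde G:\Sigma\to\C^l$, equal to $G$ off the interiors of the $\Delta_j$, such that $\widetilde G(\bigcup\Delta_j)=F(X)$.
\end{lemma}

\begin{proof}
Let $F_0$ be a section of $\Omega$. Choose $\vep>0$ such that each $\Omega_x$ contains the ball of radius $\vep$ about $F_0(x)$. Choose a finite partition of unity $\{\chi_i\}$ on $X$ and points $v_i\in\C^l$ with $|F_0-v_i|<\vep$ on the support of $\chi_i$. Set $F_1=\sum\chi_iv_i$, and let $Q(x)$ be the convex hull of $\{v_i:\chi_i(x)>0\}$. Then $F_1(x)\in Q(x)\subset\Omega_x$, and there are only finitely many distinct sets $Q(x)$.

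Each $Q(x)$ can be joined to some $G(\Delta_j)$ by a path in $\Omega_x$ followed by a path in $\Omega_{x_j}$. Thus there is a finite family $\mathcal P$ of Peano continua, containing all the sets $Q(x)$ and $G(\Delta_j)$, such that each member lies in some $\Omega_y$ and each component of $\bigcup\mathcal P$ contains some $G(\Delta_j)$.

Since $\Omega$ is open and $X$ has no isolated points, we can choose \emph{distinct} points $y_P$, for $P\in\mathcal P$, with $P\subset\Omega_{y_P}$. Enlarge each $P$ by a path in $\Omega_{y_P}$ so that it contains $F_1(y_P)$. Let $Z$ be the union of the enlarged continua. Each component of $Z$ is a Peano continuum and contains some $G(\Delta_j)$.

Choose disjoint open neighborhoods $U_P$ of the points $y_P$ such that $P\subset\Omega_x$ and $Q(y_P)\subset Q(x)$ for $x\in U_P$. Choose continuous surjections $t_P:X\to[0,2]$ vanishing off $U_P$, and continuous surjections $\gamma_P:[1,2]\to P$ with $\gamma_P(1)=F_1(y_P)$. Define $F=F_1$ off $\bigcup U_P$, and on $U_P$ set
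\[
F=\begin{cases}(1-t_P)F_1+t_PF_1(y_P)&\text{where }t_P\le1,\\
\gamma_P\circ t_P&\text{where }t_P\ge1.\end{cases}
\]
For $x\in U_P$ the value $F(x)$ lies in $Q(x)\cup P$, and $F(U_P)\supset P$. Hence $F$ is a section of $\Omega$ with $F(X)=Z$.

Identify $\Delta_j$ topologically with the closed unit disc. Let $\gamma_j$ be a continuous map of $[0,1/2]$ onto the component of $Z$ containing $G(\Delta_j)$, with $\gamma_j(1/2)=G(0)$. Define $\widetilde G(\rho e^{i\theta})$ to be $G((2\rho-1)e^{i\theta})$ for $\rho\ge1/2$ and $\gamma_j(\rho)$ for $\rho\le1/2$. Then $\widetilde G(\bigcup\Delta_j)=Z$.
\end{proof}

\section{Adjoining new generators}\label{adjoining}

Fix a model of rank $k$, with notation as above, and a number $\delta>0$. By a \emph{$\delta$-extension} we mean a model of larger rank, with map $F$ on $X$, such that the map formed by the first $k$ coordinates of $F$ is within $\delta$ of $f$, and the first $k$ coordinates of the new center form the old center. The remaining coordinates of $F$ are called \emph{new}. We write $z=(z_1,z_2)=(F_1,F_2)$, and $v'=(v_1,v_2)$ for $v\in\C^k$. We may always decrease $\delta$, and we assume that $4\delta<\min_X|f'|$.

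The four lemmas of this section are proved in the same way. We specify an open set $\Omega$ with connected slices, such that every point of $\Omega_x$ has its first $k$ coordinates within $\delta$ of $f(x)$, and we exhibit a section $F_0$. We apply Lemma~\ref{refine}, taking $Y$ so dense that for each $x\in X$ there is $y\in Y$ with $F_0(y)\in\Omega_x$. Then every $\Omega_x$ meets some $\Omega_{x_j}$. Finally we add coordinates to $h$ to obtain a continuous map $G$, holomorphic off the discs $\Delta_j$, with $G(\Delta_j)\subset\Omega_{x_j}$. Lemma~\ref{realize} then yields a $\delta$-extension whose map $F$ is a section of $\Omega$.

\begin{lemma}\label{task1}
Let $g\in C(X)$ and $n\in\N$. There exist $M\in\N$ and a $\delta$-extension with new coordinates $a_1,a_2$ such that for each $x\in X$ there is $t\in\C$ with
\begin{equation}\label{eq1}
|t-g(x)|<1/n\quad\text{and}\quad|a_i(x)-z_i(x)^Mt|<n^{-M}\quad(i=1,2).
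\end{equation}
\end{lemma}

\begin{proof}
Choose $Y$ such that for each $x$ there is $y\in Y$ with $|f(x)-f(y)|<\delta$ and $|g(x)-g(y)|<1/n$, and apply Lemma~\ref{refine}. The complement of $\bigcup\Delta_j$ is connected. So Proposition~\ref{classical}(i) gives a meromorphic function $q$ on $\Sigma$, with no pole except at $s_0$, such that $|q-g(x_j)|<1/n$ on $\Delta_j$ for each $j$. Let $M\ge1$ be at least the order of the pole. Since $h_1(s_0)=h_2(s_0)=0$, the map $G=(h,h_1^Mq,h_2^Mq)$ is continuous on $\Sigma$ and holomorphic off the discs.

Let $\Omega_x$ be the set of points $(v,\,v_1^Mt+e_1,\,v_2^Mt+e_2)$ with $|v-f(x)|<\delta$, $|t-g(x)|<1/n$, and $|e_i|<n^{-M}$. Then $\Omega$ is open, each $\Omega_x$ is connected, and $G(\Delta_j)\subset\Omega_{x_j}$. Take $F_0=(f,f_1^Mg,f_2^Mg)$.
\end{proof}

\begin{lemma}\label{task2}
Let $V\subset X$ be a nonempty open set. There is a $\delta$-extension with new coordinates $b=(b_1,b_2)$ such that $|1-z\cdot b|<1/2$ on $X\sm V$.
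\end{lemma}

\begin{proof}
Let $\Omega_x$ consist of the points $(v,b)$ with $|v-f(x)|<\delta$, subject to the further condition $|1-v'\cdot b|<1/2$ when $x\notin V$. Then $\Omega$ is open and has connected slices. Set $\beta=\ol{f'}/|f'|^2$ and $F_0=(f,\beta)$. Apply Lemma~\ref{refine} with a sufficiently dense $Y$ that meets $V$, and say $x_1\in V$.

On $\Delta_j$ we have $|1-h'\cdot\beta(x_j)|<1/4$. By Proposition~\ref{classical}(i) there is a pair $q=(q_1,q_2)$ of meromorphic functions, with poles only at one interior point of $\Delta_1$, that is as close as we wish to $\beta(x_j)$ on $\Delta_j$ for each $j\ne1$. Redefine $q$ in the interior of $\Delta_1$ so that it is continuous, and set $G=(h,q)$.
\end{proof}

The next lemma is a substitute for logmodularity. A single invertible function on the surface might wind around the origin on the boundary of a disc $\Delta_j$, and then it could not be extended over the disc without zeros. Using pairs of functions removes this obstruction. The adjustment of periods in the proof is classical; compare \cite{W3}.

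\begin{lemma}\label{task3}
Let $u\in C_\R(X)$ and $\vep>0$. There exist $N\in\N$ with $e^{N\vep}>2$ and a $\delta$-extension with new coordinates $a=(a_1,a_2)$ and $b=(b_1,b_2)$ such that on $X$
\begin{equation}\label{eq3}
|a|<e^{N(u+\vep)},\qquad|b|<e^{N(-u+\vep)},\qquad|1-a\cdot b|<1/2.
\end{equation}
\end{lemma}

\begin{proof}
Choose $Y$ such that for each $x$ there is $y\in Y$ with $|f(x)-f(y)|<\delta$ and $|u(x)-u(y)|<\vep$, and apply Lemma~\ref{refine}. Let $U$ be the harmonic function on $S$ equal to $u(x_j)$ on $\partial\Delta_j$. By reflection, $U$ is harmonic on a noncompact connected open set $S^*\supset S$ that has $S$ as a deformation retract.

Fix a basis $\gamma_1,\dots,\gamma_d$ for $H_1(S^*;\Z)$. By Proposition~\ref{classical}(iii) there are holomorphic $1$-forms $\omega_\nu$ on $S^*$ with period $2\pi i$ on $\gamma_\nu$ and period $0$ on the other basis cycles. The holomorphic form $2\partial U$ has purely imaginary periods. Hence for each $N$ there are $t_\nu\in[0,1)$ such that $\omega=2N\partial U+\sum t_\nu\omega_\nu$ has all its periods in $2\pi i\Z$. The functions $\Re\int\omega_\nu$ are single-valued and bounded on $S$. Therefore, with a suitable constant of integration, $\varphi=\exp\int\omega$ is a zero-free holomorphic function with $\bigl|\log|\varphi|-NU\bigr|\le C$ on $S$, where $C$ does not depend on $N$. Fix $N$ with $N\vep>\max(C,\log2)$.

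Let $\Omega_x$ consist of the points $(v,a,b)$ with $|v-f(x)|<\delta$ that satisfy \eqref{eq3} with $u$ replaced by $u(x)$. Take $F_0=(f,e^{Nu},0,e^{-Nu},0)$. After rescaling $a$ and $b$, the set $\Omega_x$ is the product of a ball with
\[
W=\{(a,b)\in\C^2\times\C^2:|a|<R,\ |b|<R,\ |1-a\cdot b|<1/2\},
\]
where $R=e^{N\vep}$. The open set $W$ projects onto the shell $\{1/(2R)<|a|<R\}$ with convex slices. A partition of unity gives a continuous right inverse to the projection, and $W$ deforms linearly onto its graph. The shell is homotopy equivalent to the $3$-sphere, so $\Omega_x$ is connected and simply connected.

On $S$ set $G=(h,\varphi,0,1/\varphi,0)$. Then $G(\partial\Delta_j)\subset\Omega_{x_j}$, so $G$ extends continuously over $\Delta_j$ with values in $\Omega_{x_j}$.
\end{proof}

To separate Gleason parts we adjoin roots, an idea due to Cole \cite{Cole}. A function on $X$ need not have a continuous root, so we ask only for a root modulo terms that are small at the points of the maximal ideal space under consideration.

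\begin{lemma}\label{task4}
Let $p,c_1,\dots,c_m$ be polynomials on $\C^k$ with $|p|<1$ and $\max_i|c_i|>1$ on $f(X)$. Let $M,N\in\N$ and $0<\eta<1$. There is a $\delta$-extension with new coordinates $w,a_1,\dots,a_m$ such that on $X$
\begin{equation}\label{eq4}
\bigl||w|^N-|p|\bigr|<\eta,\qquad\Bigl|w^N-p-\sum_ic_i^Ma_i\Bigr|<\eta,\qquad\max_i|a_i|<3.
\end{equation}
Here $p$ and the $c_i$ are evaluated at $(F_1,\dots,F_k)$.
\end{lemma}

\begin{proof}
Decrease $\delta$ so that the hypotheses on $p$ and the $c_i$ hold on the $\delta$-neighborhood of $f(X)$. Let $\Omega_x$ consist of the points $(v,w,a)$ with $|v-f(x)|<\delta$ that satisfy \eqref{eq4} with $p$ and the $c_i$ evaluated at $v$. For fixed $v$, the first inequality confines $w$ to a disc or an annulus. For each such $w$ we have $|w^N-p(v)|<3$. The admissible $a$ form a convex set, which contains the point given by
\[
a_i=(w^N-p)\,\ol{c_i}^{\,M}\Big/\sum_\nu|c_\nu|^{2M}.
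\]
Thus $\Omega_x$ is connected. This formula with $v=f(x)$ and $w=|p(v)|^{1/N}$ defines a section $F_0$, and $F_0(y)\in\Omega_x$ whenever $|f(x)-f(y)|<\delta$. By compactness there is $\tau>0$ such that $\Omega_x$ contains the ball of radius $\tau$ about $(f(x),w_0,0)$ whenever $x\in X$ and $w_0^N=p(f(x))$.

Choose $\kappa>0$ with $2N\kappa^{1/N}<\tau/2$. Apply Lemma~\ref{refine}, with a sufficiently dense $Y$ and a sufficiently small tolerance, to arrange that $|h-f(x_j)|<\tau/2$ and $|p\circ h-p(f(x_j))|<\kappa/2$ on $\Delta_j$. The set $p(h(\partial S))$ has zero area, so we can choose $\lambda$ outside it with $|\lambda|<\kappa/2$.

Let $\pi:\widetilde S\to S$ be a connected component of the Riemann surface of $w=(p\circ h-\lambda)^{1/N}$. This is a finite branched covering of $S$, unbranched over $\partial S$, on which $w$ is holomorphic. Attach a disc to each boundary circle of $\widetilde S$ to obtain a compact Riemann surface. Give the label $x_j$ to each disc whose boundary lies over $\partial\Delta_j$. Since $\pi$ is onto, every label occurs. Take a point over $s_0$ as the new base point, and set $G=(h\circ\pi,w,0)$ on $\widetilde S$.

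On a boundary circle over $\partial\Delta_j$ we have $|w^N-p(f(x_j))|<\kappa$. So there $w$ takes values in the union of the $N$ discs of radius $\kappa^{1/N}$ about the $N$th roots of $p(f(x_j))$. The circle is connected, so $w$ stays within $2N\kappa^{1/N}$ of a single root. Thus $G$ maps the circle into a ball contained in $\Omega_{x_j}$, and $G$ extends over the attached disc with values in that ball. Now apply Lemma~\ref{realize} on the new surface.
\end{proof}

\section{Proofs of the existence theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{construction}]
We list countably many tasks, each an application of one of the four preceding lemmas. In Lemma~\ref{task1} we let $g$ range over a countable dense subset of $C(X)$ and $n$ over $\N$. In Lemma~\ref{task2} we let $V$ range over a countable base. In Lemma~\ref{task3} we let $u$ range over a countable dense subset of $C_\R(X)$ and $\vep$ over the positive rationals. In Lemma~\ref{task4} we allow all $M$ and $N$, all rational $\eta\in(0,1)$, and all polynomials in finitely many of the variables $v_1,v_2,\dots$ with coefficients in $\mathbb Q+i\mathbb Q$. Arrange the tasks in a sequence in which each occurs infinitely often.

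Start with a model of rank $2$, with map $f^0$. At step $\nu\ge1$ pass to a $\delta_\nu$-extension, with map $f^\nu$, by carrying out the $\nu$th task. If that task is an instance of Lemma~\ref{task4} whose variables are not yet present or whose hypotheses fail, leave the model unchanged.

The conclusion of each lemma is an open condition on the map $F$, and so is the condition that $F_1$ and $F_2$ have no common zero. Hence there is $\vep_\nu\in(0,1)$ such that every map within $\vep_\nu$ of $f^\nu$ satisfies the conditions obtained at step $\nu$. Choose $\delta_\nu<2^{-\nu}\min_{\mu<\nu}\vep_\mu$. Then each coordinate of $f^\nu$ converges uniformly as $\nu\to\infty$, and the limits $z_1,z_2,z_3,\dots$ satisfy the conclusion of every task that was carried out. If the hypotheses of an instance of Lemma~\ref{task4} hold for the limit functions, then they hold for $f^\nu$ for all large $\nu$, so that task was carried out.

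Let $A$ be the closed unital algebra generated by $z_1,z_2,z_3,\dots$. Each center is an initial segment of the next, so the centers determine a sequence $(\zeta_1,\zeta_2,\dots)$ with $\zeta_1=\zeta_2=0$. Passing to the limit in \eqref{hull} gives $|P(\zeta_1,\zeta_2,\dots)|\le\|P(z_1,z_2,\dots)\|$ for every polynomial $P$. Thus $z_1$ and $z_2$ have a common zero in $\M_A$. They have none in $X$.

\smallskip
(a) We prove slightly more. Let $E\subset X$ be closed, and let $B$ be a closed subalgebra of $C(E)$ that contains $A|E$ and functions $\beta_1,\beta_2$ with $\beta_1z_1+\beta_2z_2=1$. We claim that $B=C(E)$.

Let $R\ge1$ be a bound for the $|\beta_i|$ and the $|z_i|$. Given $g$ in our dense set and $n\geq4R^4$, let $M$ and $a_1,a_2\in A$ be as in Lemma~\ref{task1}. Each of the $4^M$ monomials in the expansion of $(\beta_1z_1+\beta_2z_2)^{2M}$ is divisible by $z_1^M$ or by $z_2^M$. Hence $b_1z_1^M+b_2z_2^M=1$, where $b_1$ and $b_2$ are polynomials in $\beta_1,\beta_2,z_1,z_2$ that depend only on $M$, and $|b_1|+|b_2|\le(4R^4)^M$. Multiplying the inequalities in \eqref{eq1} by the $|b_i|$ gives
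\begin{equation}\label{generate}
|b_1a_1+b_2a_2-g|\le\frac1n+\Bigl(\frac{4R^4}{n}\Bigr)^M\le\frac{1+4R^4}{n}\quad\text{on }E.
\end{equation}
Letting $n\to\infty$ shows that $g|E\in B$, and the claim follows.

The case $E=X$ is (a). It also shows that $A$ and the functions $\ol{z_i}/(|z_1|^2+|z_2|^2)$ generate $C(X)$. Consequently $A$ separates points and is a uniform algebra.

\smallskip
(b) Let $E$ be a proper closed subset of $X$. Lemma~\ref{task2} gives $b_1,b_2\in A$ with $|1-z_1b_1-z_2b_2|<1/2$ on $E$. Then $z_1b_1+z_2b_2$ is invertible in the closure of $A|E$, and by the claim that closure is $C(E)$.

\smallskip
(c) Let $\sigma$ and $\sigma'$ be Jensen measures for $y\in\M_A$. Let $u$ and $\vep$ be as in one of our tasks, and let $N$ and $a,b\in A^2$ be as in Lemma~\ref{task3}. Choose a unit vector $\xi\in\C^2$ with $\xi\cdot a(y)=|a(y)|$. The Jensen inequality for $\xi\cdot a$ gives the first of the inequalities
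\[
\log|a(y)|\le N\Bigl(\int u\,d\sigma+\vep\Bigr),\qquad\log|b(y)|\le N\Bigl(-\int u\,d\sigma'+\vep\Bigr),
\]
and the second is obtained in the same way. Since $\|1-a\cdot b\|<1/2$, we have $|a(y)|\,|b(y)|>1/2>e^{-N\vep}$. Therefore $\int u\,d\sigma'-\int u\,d\sigma\le3\vep$. Letting $\vep\to0$ and interchanging $\sigma$ and $\sigma'$, we conclude that $\sigma=\sigma'$.

\smallskip
(d) Let $y$ and $y'$ be distinct points of $\M_A$, and set $T=\{y,y'\}\sm X$. For each $x\in X$ some function in $A$ vanishes on $T$ but not at $x$. By compactness, scaling, and approximation, there are polynomials $c_1,\dots,c_m$ in the generators, with coefficients in $\mathbb Q+i\mathbb Q$, such that $\max|c_i|>1$ on $X$ and $\max|c_i|<1/2$ on $T$. Choose $q\in A$ with $\|q\|<1$ and $q(y)=0\ne q(y')$.

Given $N$, set $\eta=N^{-N}/3$ and choose $M$ with $3m2^{-M}<\eta$. Choose a polynomial $p$ of the same kind with $\|p\|<1$ and $\|p-q\|<\eta$. There are $w,a_1,\dots,a_m\in A$ satisfying \eqref{eq4}, and $\|w\|^N<2$. We claim that
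\[
\bigl||w|^N-|q|\bigr|<3\eta\quad\text{at both $y$ and $y'$.}
\]
At a point of $X$ this follows from the first inequality in \eqref{eq4}. The other two inequalities in \eqref{eq4} are norm estimates in $A$, so they hold on all of $\M_A$, and at a point of $T$ they give $|w^N-p|<2\eta$. This proves the claim. For large $N$ we thus have
\[
|w(y)|<1/N\quad\text{and}\quad(|q(y')|/2)^{1/N}<|w(y')|\le\|w\|<2^{1/N}.
\]
Letting $N\to\infty$ shows that $y$ and $y'$ lie in different Gleason parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$, $z_1$, and $z_2$ be as in Theorem~\ref{construction}. Consider the closed subalgebras of $C(X)$ that contain $A$ and in which $z_1$ and $z_2$ generate a proper ideal. The algebra $A$ is one of them. So is the closure of the union of any chain of them. Indeed, if $\beta_1z_1+\beta_2z_2=1$ in that closure, then some member of the chain contains $b_1,b_2$ with $\|1-b_1z_1-b_2z_2\|<1$, which is impossible. By Zorn's lemma there is a maximal such algebra $B$.

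The functions $z_1$ and $z_2$ have a common zero in $\M_B$, so $\M_B\ne X$ and $B\ne C(X)$. By (a), every closed subalgebra of $C(X)$ that properly contains $B$ equals $C(X)$. Thus $B$ is maximal. By (b), $B$ is pervasive and hence essential.

A Jensen measure for a point of $\M_B$ is also a Jensen measure for its restriction to $A$. By (c), two points of $\M_B$ with the same restriction to $A$ have a common representing measure, and so they coincide. Hence distinct points of $\M_B$ restrict to distinct points of $\M_A$. By (d), they lie in different Gleason parts for $A$, and therefore also for $B$.
\end{proof}

The algebra $B$ is stably maximal. To see this, set $u_i=\ol{z_i}/(|z_1|^2+|z_2|^2)$. Choose $r$ so small that $\|1-z\cdot v\|\le1/2$ whenever $\|v_i-u_i\|\le r$ for $i=1,2$. For such $v$, the functions
\[
\beta_i=\frac{v_i}{z\cdot v}=v_i\sum_{k=0}^\infty(1-z\cdot v)^k
\]
satisfy $\beta_1z_1+\beta_2z_2=1$. They are bounded, and the series converge, uniformly in $v$. Substituting partial sums of these series in \eqref{generate} gives the required polynomials.

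\begin{proof}[Proof of Corollary~\ref{characterization}]
One direction is Theorem~\ref{main}. For the other, suppose that $A$ is an essential maximal algebra on $X$ and that $x$ is an isolated point. The characteristic function $\chi$ of $\{x\}$ is not in $A$, since $A$ is essential. The closed algebra $A+\C\chi$ is therefore $C(X)$. So the annihilating measures of $A$ are the multiples of a single measure $\mu\ne0$. For $a\in A$ the measure $a\mu$ annihilates $A$, so $a$ is constant on the support of $\mu$. The support is then a single point, contrary to $\int1\,d\mu=0$.
\end{proof}

\section{Stable maximality and the maximal ideal space}\label{stable-section}

In this section we prove Theorem~\ref{stable}. The space $X$ need not be metrizable.

We use two standard facts about the joint spectrum $\sigma$ of finitely many elements of a uniform algebra $A$; see \cite[Chapter~III]{Gamelin}. First, a function holomorphic near $\sigma$, composed with these elements, belongs to $A$. Second, by the Arens--Calder\'on lemma, given an open set $O\supset\sigma$ we can adjoin finitely many further elements so that the new joint spectrum lies in a bounded open polynomial polyhedron that projects into $O$. We also use Cartan's Theorem~B, and the theorem of Grauert and Narasimhan \cite{Narasimhan} that a complex manifold with a continuous strictly plurisubharmonic exhaustion function is Stein.

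\begin{lemma}\label{moments}
Let $A$ be a nontrivial pervasive uniform algebra on $X$ with $\M_A=X$. Let $u\in C(X)$ and $r>0$. Then there exist a constant $C$ and functions $c_0=1,c_1,c_2,\dots$ in $A$ such that for every $x\in X$ and every polynomial $\sum t_jw^j$ with complex coefficients,
\[
\Bigl|\sum t_jc_j(x)\Bigr|\le C\max_{|w-u(x)|\le r}\Bigl|\sum t_jw^j\Bigr|.
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $r=2$. By the Stone--Weierstrass theorem there are $f=(f_1,\dots,f_n)\in A^n$ and a smooth function $\gamma$ on $\C^n$ with $\|\gamma\circ f-u\|<1$. Adjoining a function if necessary, we may assume that $\Re f_1$ takes a value greater than $1$ and a value less than $-1$. Let $R>\max_X|f|$.

Let $\zeta$ range over the Riemann sphere. The function $\varphi(z,\zeta)=|\zeta-\gamma(z)|^{-2}$ is smooth where $\zeta\ne\gamma(z)$, and its Laplacian in $\zeta$ is positive. Both statements include $\zeta=\infty$, where we use the coordinate $1/\zeta$. By compactness there is $L>0$ such that $\varphi+L|z|^2$ is strictly plurisubharmonic near the set where $|z|\le R$ and $|\zeta-\gamma(z)|\ge1/3$.

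We next approximate $-L|z|^2$ by a plurisubharmonic function of more variables. Let $\theta(t)=\frac12\max(-1,\min(t,1))$. Since $A$ is pervasive, there are $p_+,p_-\in A$ with
\[
\bigl|\Re p_\pm+L|f|^2\mp\theta(\Re f_1)\bigr|<1/4\quad\text{on }\{\pm\Re f_1\ge-1\}.
\]
Let $O$ be the set of $(z,q_+,q_-)\in\C^{n+2}$ with $|z|<R$ such that, for each choice of sign,
\[
\bigl|\Re q_\pm+L|z|^2\mp\theta(\Re z_1)\bigr|<1/4\quad\text{if }\pm\Re z_1\ge-1.
\]
This set is open. Since $\M_A=X$, it contains the joint spectrum of $(f,p_+,p_-)$. On $O$ define $\psi=\Re q_\pm$ where $\pm\Re z_1\ge1$, and $\psi=\max(\Re q_+,\Re q_-)$ where $|\Re z_1|\le1$. Where $\Re z_1=\pm1$ we have $\Re q_\pm>\Re q_\mp$. Hence $\psi$ is continuous and plurisubharmonic, and $\bigl|\psi+L|z|^2\bigr|<1$.

By the Arens--Calder\'on lemma, extend $(f,p_+,p_-)$ to a tuple $F\in A^d$ such that $F(X)$ lies in a bounded pseudoconvex open set $U\subset\C^d$ that projects into $O$. We write $Z$ for a point of $U$ and $z$ for its first $n$ coordinates. Set $\rho=\varphi+L|z|^2+\psi$ and
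\[
D=\{(Z,\zeta):Z\in U,\ |\zeta-\gamma(z)|>1/3,\ \rho<4\}.
\]
Since $|\rho-\varphi|<1$, the set $D$ contains every $(Z,\zeta)$ with $Z\in U$ and $|\zeta-\gamma(z)|\ge1$, and $|\zeta-\gamma(z)|>1/\sqrt5$ throughout $D$. Let $\tau$ be a continuous plurisubharmonic exhaustion function for $U$. Then
\[
\varphi+L|z|^2+|Z|^2-\log(4-\rho)+\tau(Z)
\]
is a continuous strictly plurisubharmonic exhaustion function for $D$. So $D$ is Stein.

By Theorem~B, applied to the square of the ideal sheaf of $U\times\{\infty\}$, there is a holomorphic function $K$ on $D$ whose expansion at $\zeta=\infty$ has the form $\sum_{j\ge0}\kappa_j(Z)\zeta^{-j-1}$ with $\kappa_0=1$. The $\kappa_j$ are holomorphic on $U$, so the functions $c_j=\kappa_j\circ F$ belong to $A$. Moreover,
\[
\sum t_jc_j(x)=\frac1{2\pi i}\int_{|\zeta-\gamma(f(x))|=1}\Bigl(\sum t_j\zeta^j\Bigr)K(F(x),\zeta)\,d\zeta.
\]
The circle of integration lies in the disc $|\zeta-u(x)|\le2$. By compactness, $K(F(x),\zeta)$ is bounded on these circles independently of $x$. The lemma follows.
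\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Suppose that $\M_A=X$. Let $u_1,\dots,u_m$ and $r$ be as in the definition of stable maximality. Taking each $v_i-u_i$ to be constant, we obtain for each $g\in C(X)$ and $\vep>0$ a polynomial $P(x,w)=\sum_\alpha a_\alpha(x)w^\alpha$, with $a_\alpha\in A$, such that
\begin{equation}\label{tube}
|P(x,w)-g(x)|<\vep\quad\text{whenever }|w_i-u_i(x)|\le r\text{ for all }i.
\end{equation}
Let $E$ be the essential set for $A$. Then $A|E$ is an essential maximal algebra with maximal ideal space $E$, and property \eqref{tube} passes to $A|E$. So we may assume that $A$ is essential, and hence pervasive.

Apply Lemma~\ref{moments} to each $u_i$, obtaining a constant $C_i$ and functions $c_{i,j}\in A$. Given $g$, $\vep$, and $P$ as above, set
\[
a=\sum_\alpha a_\alpha\,c_{1,\alpha_1}\cdots c_{m,\alpha_m}\in A.
\]
Fix $x$, and apply the inequality of the lemma to $P(x,w)-g(x)$ in one variable at a time. Since $c_{i,0}=1$, we obtain $|a(x)-g(x)|\le C_1\cdots C_m\,\vep$. The constants do not depend on $g$ or $\vep$. Hence $A=C(X)$, a contradiction.
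\end{proof}

An algebra giving an affirmative answer to Question~\ref{tulane} would therefore have to be maximal without being stably maximal. We do not know whether any such algebra exists.

\end{document}
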